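\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GK}{{\rm GK}}
\newcommand{\e}[2]{#1\text{--}#2}
\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\oh#1#2{{\bf O}_{#1}(#2)}
\def\res#1#2{{\bf O}^{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\fit#1{{\bf F}(#1)}
\def\aut#1{{\rm Aut}(#1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

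\begin{document}

\title[Gruenberg-Kegel graphs of quadratic rational groups]{On the Gruenberg-Kegel graphs of solvable quadratic rational groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is \emph{quadratic rational} if each of its irreducible complex characters takes values in a field of degree at most $2$ over $\Q$. This class contains the uniformly semi-rational groups, and hence the \emph{cut} groups, whose integral group rings have only trivial central units. We determine the Gruenberg-Kegel graphs of the non-trivial solvable groups in all three classes. There are exactly $24$ graphs for quadratic rational groups, the same $24$ for uniformly semi-rational groups, and exactly $18$ for cut groups. The last statement completes the answer to a question of B\"achle, Kiefer, Maheshwary and del R\'io. The main step is to show that the order of a solvable quadratic rational group is never divisible by both $7$ and $13$, and that any two of its prime divisors larger than $3$ are adjacent in the graph.
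\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ is \emph{quadratic rational} (or \emph{character-quadratic}) if $|\Q(\chi):\Q|\leq 2$ for all $\chi\in\irr G$, where $\Q(\chi)$ is the field generated by the values of $\chi$. It is \emph{uniformly semi-rational} if there is an integer $r$ coprime to $|G|$ such that, for all $g\in G$, each generator of $\langle g\rangle$ is conjugate to $g$ or to $g^r$. The case $r=-1$ gives the \emph{cut} groups, which are also characterized by the triviality of the central units of $\mathbb ZG$. Rational groups are cut, and uniformly semi-rational groups are quadratic rational (see \cite{dRV}).

For solvable groups, these conditions restrict the set $\pi(G)$ of prime divisors of $|G|$. It lies in $\{2,3,5\}$ for rational groups (R.~Gow, \cite{Gow}), in $\{2,3,5,7\}$ for cut groups (A.~B\"achle, \cite{Bac}), and in $\{2,3,5,7,13\}$ for quadratic rational groups (J.F.~Tent, \cite{Te}). The next problem is to understand which of these primes can occur together, and how they interact. This information is recorded by the \emph{Gruenberg-Kegel graph} $\GK(G)$, which has vertex set $\pi(G)$ and an edge $\e pq$ whenever $p\neq q$ and $pq$ is the order of an element.

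The graphs of solvable rational groups are known by \cite{BKMdR} and \cite{DGR}. For solvable cut groups, $18$ graphs are realized in \cite{BKMdR}, and Question~E of that paper asks about the four remaining candidates. Two of them are excluded in \cite{DGR2}. The other two, obtained from the complete graph on $\{2,3,5,7\}$ by deleting $\e25$ or $\e57$, were left open.

The corresponding project for quadratic rational groups was proposed by E.~Pacifici and M.~Vergani in \cite{PV}, where the Frobenius groups in this class are classified. It is continued in \cite{CDPRV}. That paper settles the disconnected graphs and those with at most three vertices, apart from the path $2\text{--}3\text{--}13$, and shows that a graph with four vertices has at least four edges. Uniformly semi-rational groups are studied in \cite{JM}. There, the same path and the vertex sets $\{2,3,7,13\}$ and $\{2,3,5,7,13\}$ remain undecided even for metanilpotent groups.

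In this paper we finish all three classifications. Most of the work goes into the following result.

\begin{ThmA}
Let $G$ be a solvable quadratic rational group.
\begin{enumerate}
\item The order of $G$ is not divisible by $7\cdot 13$.
\item If $q\in\{7,13\}$ and $5q$ divides $|G|$, then $G$ has an element of order $5q$.
\end{enumerate}
\end{ThmA}

The symmetric groups $S_{13}$ and $S_9$ show that solvability is needed in both parts. Two further restrictions concern the edges at the vertex $2$.

\begin{ThmB}
Let $G$ be a solvable quadratic rational group.
\begin{enumerate}
\item If $G$ has an element of order $39$, then it has an element of order $26$.
\item If $5$ divides $|G|$ and $G$ has an element of order $21$, then it has an element of order $10$.
\end{enumerate}
\end{ThmB}

Together with elementary observations, these are all the restrictions. In Table~\ref{graphs} we write $F_{21}$, $F_{42}$, $F_{78}$, $F_{200}$, $F_{600}$ and $F_{1620}$ for the Frobenius groups
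$$C_7\rtimes C_3,\quad C_7\rtimes C_6,\quad C_{13}\rtimes C_6,\quad C_5^2\rtimes Q_8,\quad C_5^2\rtimes\SL_2(3),\quad C_3^4\rtimes Q_{20}$$
appearing in \cite{PV}, where $Q_{20}$ is dicyclic of order $20$.

\begin{Main}
For a graph $\Gamma$ whose vertices are primes, the following are equivalent.
\begin{enumerate}
\item $\Gamma=\GK(G)$ for a non-trivial solvable quadratic rational group $G$.
\item $\Gamma=\GK(G)$ for a non-trivial solvable uniformly semi-rational group $G$.
\item $\Gamma$ is one of the $24$ graphs in Table~$\ref{graphs}$.
\end{enumerate}
Moreover, the graphs of the non-trivial solvable cut groups are precisely the $18$ graphs of the table that are not marked with $(*)$.
\end{Main}

\begin{table}[ht]
\begin{tabular}{|c|l|l|}
\hline
Vertices & Edges & Example\\ \hline
$2$ & none & $C_2$\\
$3$ & none & $C_3$\\ \hline
$2,3$ & none & $S_3$\\
 & all & $C_6$\\ \hline
$2,5$ & none & $F_{200}$\\
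 & all & $F_{200}\times C_2$\\ \hline
$3,7$ & none & $F_{21}$\\ \hline
$2,3,5$ & $\e23$ & $F_{600}$\\
 & $\e25$ \hfill $(*)$ & $F_{1620}$\\
 & $\e23,\ \e25$ & $F_{600}\times C_2$\\
 & $\e23,\ \e35$ & $F_{200}\times C_3$\\
 & all & $F_{200}\times S_3$\\ \hline
$2,3,7$ & $\e23$ & $F_{42}$\\
 & $\e23,\ \e27$ & $F_{42}\times C_2$\\
 & $\e23,\ \e37$ & $F_{42}\times C_3$\\
 & all & $F_{42}\times S_3$\\ \hline
$2,3,13$ & $\e23$ \hfill $(*)$ & $F_{78}$\\
 & $\e23,\ \e2{13}$ \hfill $(*)$ & $F_{78}\times C_2$\\
 & all \hfill $(*)$ & $F_{78}\times S_3$\\ \hline
$2,3,5,7$ & all except $\e25$ and $\e37$ & $F_{200}\times F_{21}$\\
 & all except $\e37$ & $F_{200}\times F_{21}\times C_2$\\
 & all & $F_{200}\times F_{21}\times S_3$\\ \hline
$2,3,5,13$ & all except $\e3{13}$ \hfill $(*)$ & $F_{200}\times F_{78}$\\
 & all \hfill $(*)$ & $F_{200}\times F_{78}\times S_3$\\ \hline
\end{tabular}
\vspace{0.3cm}
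\caption{The graphs of the solvable quadratic rational groups.}\label{graphs}
\end{table}

In particular, none of the four graphs in \cite[Question~E]{BKMdR} occurs. The graphs in the table were already known to be realizable (\cite{BKMdR}, \cite{CDPRV}, \cite{JM}); what is new is that the list is complete. We do not treat the semi-rational groups of \cite{CD} in general, because our arguments use the bound on the rows of the character table.

The proof has two ingredients. The first is Proposition~\ref{transfer}, which turns the bound on the rows into information on certain columns: a $p$-element that is irrational in a suitable factor group centralizes only rational $p'$-elements. The second is a study of modules in which every vector is an eigenvector for a prescribed eigenvalue. Such modules, and the method of reducing to primitive groups and counting eigenvectors, come from the work of Gow \cite{Gow}, E.~Farias e Soares \cite{FS} and P.~Heged\H us \cite{He}; see also \cite{CD} and \cite{Te}. We shorten the counting by passing repeatedly to the fixed space of a vector stabilizer, so that no computer calculation is needed.

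All groups below are finite.

\section{Stabilizers and centralizers in quadratic rational groups}

We denote by $\Q_n$ the $n$th cyclotomic field and by $\phi$ the Euler function. The symbols $\omega$ and $i$ stand for primitive third and fourth roots of unity, in $\C$ or in a finite field; in characteristic $5$ we take $i=2$. A rational character is regarded as having values in every quadratic field.

Whenever a group $L$ acts on a finite vector space $U$, the characteristic will be coprime to the order of the induced linear group $L^U$. Thus the Brauer character $\chi_U$ is an ordinary character. For a subspace $W$, we write $L_W$ for its stabilizer and $L^W$ for the group induced on it by $L_W$. The \emph{stabilizers of $L$} are the subgroups $L_u$ for $0\neq u\in U$, and a \emph{maximal stabilizer} is maximal among these under inclusion. We call $L$ \emph{semiregular} if all its stabilizers are trivial. Over $\F_p$, a vector is \emph{rational} if its orbit contains all its non-zero multiples, and \emph{irrational} otherwise. As in \cite{FS}, $U$ has the \emph{$k$-eigenvalue property} if, for a scalar $\alpha$ of order $k$, every vector is multiplied by $\alpha$ by some element of $L$. If $k$ is a power of a prime $r$, this element can be chosen to be an $r$-element.

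Besides Clifford theory, coprime action and the Glauberman correspondence (see \cite{Is}), we use the following known results.

\begin{theorem}\label{known}\
\begin{enumerate}
\item {\rm(\cite{Gow}, \cite{Te})} A solvable rational group is a $\{2,3,5\}$-group, and a solvable quadratic rational group is a $\{2,3,5,7,13\}$-group.
\item {\rm(\cite{Wi})} If $G$ is solvable and $\GK(G)$ is disconnected, then there are two components and $G$ is a Frobenius or a $2$-Frobenius group. One component consists of the primes dividing the order of the kernel, respectively of the middle factor; the latter is cyclic of odd order.
\item {\rm(\cite[Theorem~4.4]{MW})} A $3$-group acting faithfully on a finite vector space of characteristic at least $5$ has a regular orbit.
\item {\rm(\cite{Do}, \cite{Vd})} If a solvable group $L$ acts faithfully and coprimely on a finite vector space, then $L_u\cap L_w=1$ for some vectors $u,w$.
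\item {\rm(\cite{Se})} The domain of a solvable permutation group can be colored with at most five colors so that only the identity preserves all colors.
\item {\rm(\cite[Theorem~13.24]{Is})} If a solvable group acts coprimely on an abelian group $V$, then its actions on $V$ and $\irr V$ are permutation isomorphic.
\item {\rm(P.~Hall; see \cite[\S1]{MW})} Let $E$ be an $r$-group whose characteristic abelian subgroups are cyclic. If $r$ is odd and $E$ is not cyclic, then $\Omega_1(E)$ is extraspecial of exponent $r$. If $r=2$ and these subgroups have order at most $2$, then $E$ is extraspecial or $|E|\leq2$.
\end{enumerate}
\end{theorem}

\begin{rem}\label{facts} We record three simple facts.
\begin{enumerate}
\item If a $3$-group $L\leq\GL(U)$ has the $3$-eigenvalue property over $\F_7$, then it contains the scalar $\omega$. To see this, apply Theorem~\ref{known}(3) to $L\langle\omega\rangle$.
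\item If $G$ is solvable and $p\in\pi(G)$, then a chief factor of the form $\res{p'}G/N$ is a Sylow $p$-subgroup of $G/N$. We call it a \emph{top $p$-factor} of $G$.
\item A character that restricts irreducibly to a normal subgroup $N$ does not vanish identically on any coset of $N$ (\cite[Lemma~8.14]{Is}).
\end{enumerate}
\end{rem}

\begin{lemma}\label{basic}
Let $G$ be a quadratic rational group.
\begin{enumerate}
\item If $x,y\in G$ commute and have coprime orders, and $k$ is coprime to $|x|$, then $x$ is conjugate to $x^{k^2}$ in $\cent Gy$.
\item An abelian Sylow subgroup of odd order is elementary abelian.
\item If $|G|$ is odd, then $G$ has no element of order $21$.
\item If $N\unlhd G$, $\theta\in\irr N$ and $\Q(\theta^G)\neq\Q$, then $\Q(\chi)=\Q(\theta^G)$ for all $\chi\in\irr{G|\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The square of a Galois automorphism fixes all irreducible characters, hence all classes. Applying this to the class of $xy$ gives (1). An element $x$ of order $p^2$, with $p$ odd, is therefore conjugate to $x^{1+p}$, so its centralizer cannot contain a Sylow $p$-subgroup. This gives (2). For (3) and (4), see Remark~2.17 and Proposition~2.12 of \cite{PV}.
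\end{proof}

\begin{lemma}\label{stab}
Let $G=V\rtimes H$ be solvable and quadratic rational, where $V$ is an $\F_pH$-module and $p$ is an odd prime not dividing $|H|$. Let $0\neq v\in V$.
\begin{enumerate}
\item $V$ has the $\frac{p-1}2$-eigenvalue property. If $V$ is irreducible, then $\chi_V$ has values in a quadratic field.
\item $H_v$ is quadratic rational. If $v$ is irrational, then $H_v$ is rational.
\item If $|H_v|$ is odd, then $H_{\langle v\rangle}$ fixes every conjugacy class of cyclic subgroups of $H_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{basic}(1) and the fact that the character of an irreducible module is a sum of Galois conjugates of an irreducible character.

By Theorem~\ref{known}(6), some $\lambda\in\irr V$ has the same stabilizer as $v$ in $H\times\F_p^\times$. Extend $\lambda$ to $VH_v$, trivially on $H_v$. For $\beta\in\irr{H_v}$, the character $\chi=(\lambda\beta)^G$ is irreducible. A Galois automorphism that is trivial on $\Q_p$ fixes $\chi$ if and only if it fixes $\beta$, so $|\Q(\beta):\Q|=|\Q_p(\chi):\Q_p|\leq2$. If $v$ is irrational, then $\Q(\chi)=\Q(\lambda^G)\subseteq\Q_p$, and (2) follows.

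If $|H_v|$ is odd and $\beta\neq1$, then $\beta$ is not real, so $\Q(\chi)\cap\Q_p=\Q$. Given $s\in H_{\langle v\rangle}$, there is thus a Galois automorphism $\sigma$ with $\chi^\sigma=\chi$ and $\lambda^\sigma=\lambda^s$. Then $\beta^\sigma=\beta^s$. Hence $s$ fixes all rational-valued characters of $H_v$, which gives (3).
\end{proof}

The next result is an analogue of Lemma~\ref{stab}(2) for elements. It makes no assumption on the normal subgroup $N$.

\begin{proposition}\label{transfer}
Let $G$ be a solvable quadratic rational group, and let $G/N=V\rtimes K$, where $V$ is an elementary abelian $p$-group, $p$ is odd and $p\nmid|K|$. Let $g\in G$ be a $p$-element whose image $v\in V$ is irrational. Then every $p'$-element of $\cent Gg$ is rational in $\cent Gg$.
\end{proposition}

\begin{proof}
Write $V=L/N$, and let $J$ be the stabilizer of $v$ in $G$. Let $\mathcal G$ be the Sylow $2$-subgroup of ${\rm Gal}(\Q_{|G|}/\Q)$. Take a $p'$-element $y\in\cent Gg$, and let $\sigma\in\mathcal G$ raise roots of unity to the power $k$, where $k\equiv1$ modulo $|G|_p$. By Lemma~\ref{basic}(1), it is enough to prove that $gy$ and $gy^k$ are conjugate in $J$. Suppose not, and let $f$ be the difference of the characteristic functions of their $J$-classes. These classes have the same size, so $f$ is orthogonal to all $\sigma$-invariant characters of $J$.

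Put $T=L\langle y\rangle$ and, for $\eta\in\irr T$, define
$$c(\eta)=\sum_{x\in Ly}f(x)\overline{\eta(x)}.$$
Since $f(gy)\neq0$, we can fix $\eta$ with $c(\eta)\neq0$. As $\eta$ does not vanish on the generating coset $Ly$, the restriction $\xi=\eta_L$ is irreducible. Every $y$-invariant $\lambda\in\irr V$ has an extension $\hat\lambda$ to $T/N$ of $p$-power order. This extension equals $\lambda(v)$ on the support of $f_T$, so
\begin{equation}\label{twist}
c(\eta\hat\lambda)=\overline{\lambda(v)}\,c(\eta).
\end{equation}

Let $S=\{\lambda\in\irr V\mid\xi\lambda=\xi\}$, and let $V_0$ be the intersection of the kernels of the members of $S$. We claim that $v\in V_0$. The $p$-group $\cent Sy$ acts by multiplication on the extensions of $\xi$ to $T$. This action commutes with the regular action of the $p'$-group $\irr{T/L}$, so it is trivial. By \eqref{twist}, the members of $\cent Sy$ are trivial on $v$. So are those of $[S,y]$, because $y$ fixes $v$. As $S=\cent Sy\times[S,y]$, the claim follows.

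The group $\irr{V_0}$ acts regularly on $\Omega=\{\xi\lambda\mid\lambda\in\irr V\}$. The stabilizer $\Delta$ of $\Omega$ in $K\times\mathcal G$ is a $p'$-group acting affinely on $\Omega$, so it has a fixed point. By Theorem~\ref{known}(6), the $\Delta$-sets $\Omega$, $\irr{V_0}$ and $V_0$ are isomorphic. Here $(a,\tau)\in\Delta$ acts on $V_0$ by $w\mapsto j^{-1}wa$, where $\tau$ raises $p$th roots of unity to the power $j$. Thus there is $\xi'\in\Omega$ whose stabilizer in $K\times\mathcal G$ is $\Delta_v$. In particular $y$ fixes $\xi'$, so by coprime action $\xi'=\xi\lambda$ for a $y$-invariant $\lambda$. By \eqref{twist} we have $c(\eta\hat\lambda)\neq0$. This number is a linear combination of the inner products of $f_T$ with the extensions of $\xi'$. Hence $[f,\psi]\neq0$ for some $\psi\in\irr{J|\xi'}$.

The inertia group of $\xi'$ in $G$ lies in $J$, so $\chi=\psi^G$ is irreducible. If $\tau\in\mathcal G$ fixes $\chi$, then $(a,\tau)\in\Delta_v$ for some $a\in K$. Since $v$ is irrational, the corresponding $j$ is a square modulo $p$, so $\tau$ fixes the quadratic subfield of $\Q_p$. Therefore $\Q(\chi)$ is this subfield, and $\chi^\sigma=\chi$. It follows that $(a,\sigma)\in\Delta_v$ for some $a\in K$, and $a$ fixes $v$. Thus $\psi^\sigma$ also lies over $\xi'$ and induces $\chi$. The Clifford correspondence gives $\psi^\sigma=\psi$, contradicting $[f,\psi]\neq0$.
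\end{proof}

Note that the proposition applies to any $3$-element outside a normal subgroup of index $3$. The next two lemmas deal with irrationalities at the prime $2$.

\begin{lemma}\label{twoelements}
Let $G$ be quadratic rational, $O$ a normal subgroup of odd order, and $T$ a Sylow $2$-subgroup. If $\cent OT\neq1$, then the $2$-elements of $G/O$ are rational.
\end{lemma}

\begin{proof}
By the Glauberman correspondence there is a $T$-invariant $\theta\in\irr O$ with $\theta\neq1$. Its $G$-orbit has odd length and no real members, so $\theta^G$ is not real. By Lemma~\ref{basic}(4), all characters in $\irr{G|\theta}$ are rational on $2$-elements. Extend $\theta$ to $OT$ and induce to $G$. The resulting character $\Phi$ has odd degree, so it does not vanish on $2$-elements. For $\beta\in\irr{G/O}$, all constituents of $\Phi$ and of $\beta\Phi$ lie over $\theta$. Hence $\beta$ is rational on $2$-elements.
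\end{proof}

\begin{lemma}\label{five}
Let $G$ be a solvable quadratic rational group with a Sylow $5$-subgroup $P$ of order $5$, and let $M=\oh{5'}G$. If $\xi\in\irr{MP}$ restricts irreducibly to $M$, then $\omega\notin\Q(\xi^G)$.
\end{lemma}

\begin{proof}
We have $MP\unlhd G$ and $G/MP\leq\aut P$. Write $\xi=\hat\theta\mu$, where $\hat\theta$ is the canonical extension of $\theta=\xi_M$ and $\mu\in\irr{MP/M}$. Suppose that $\Q(\xi^G)=\Q_3$. If $\mu=1$, then $\Q(\theta^G)=\Q_3$, and by Lemma~\ref{basic}(4) our supposition also holds for the other extensions of $\theta$. So we may assume $\mu\neq1$.

Now $\hat\theta\mu^2$ is Galois conjugate to $\xi$ over $\Q_3$, hence $G$-conjugate to $\xi$. Thus $|G:MP|=4$, $\theta$ is $G$-invariant, and $\Q(\theta)=\Q_3$. The four extensions of $\hat\theta$ to $G$ then have values in $\Q_3$. They differ by the linear characters of $G/MP\cong C_4$, so they vanish on a generating coset. This contradicts Remark~\ref{facts}(3).
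\end{proof}

We close the section with two lemmas on elements without fixed vectors.

\begin{lemma}\label{hallhigman}
Let $L\leq\GL(U)$ be solvable, with $U\neq0$, and let $q\in\{7,13\}$. If $\cent Ug=0$ for some $q$-element $g\in L$, then $\oh qL\neq1$.
\end{lemma}

\begin{proof}
Suppose that $\oh qL=1$. A complex representation affording $\chi_U$ remains faithful after reduction modulo a prime above $q$. As $q$ is odd and not a Fermat prime, \cite[Theorem~B]{HH} says that the minimal polynomial of $g$ in the reduction has degree $|g|$. The same then holds over $\C$, so $g$ has the eigenvalue $1$.
\end{proof}

\begin{lemma}\label{outer}
Let $H\leq\GL(V)$ be solvable and quadratic rational. Suppose that $q\in\{7,13\}$ divides $|H|$ and that a Sylow $q$-subgroup is semiregular. Then this is a normal subgroup $\langle a\rangle$ of order $q$. Writing $\cent Ha=\langle a\rangle\times R$, the $3$-elements of $H$ fix all characters of $R$, and some $3$-element $x\notin R$ satisfies $\cent Vx\neq0$.
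\end{lemma}

\begin{proof}
The Sylow subgroup is cyclic, so the first claim follows from Lemmas~\ref{basic}(2) and~\ref{hallhigman}. Let $K$ be a complement, and let $K_0/R$ be the subgroup of order $3$ of the cyclic group $K/R$. By Lemma~\ref{basic}(1), $K_0$ fixes all classes of $R$, hence all its characters.

Extend the field, and let $\theta$ be an irreducible constituent of the character of $R$ on an eigenspace $V_1$ of $a$. Let $\psi$ be an extension of $\theta$ to $K_0$, and choose $h\in K_0\setminus R$ with $\psi(h)\neq0$. Take $k\equiv4$ modulo $|H|_3$ and $k\equiv1$ modulo $|H|_{3'}$. As $K$ is quadratic rational, $h$ is conjugate to $h^k$ by a $3$-element of $K$, which lies in $K_0$. So $\psi(h)$ is the average of the values $\psi(h^{k^j})$. Eigenvalues of order divisible by $9$ contribute zero to this average. Hence, if $x$ is the $3$-part of $h$, then $x^3\in R$ fixes a non-zero vector $u\in V_1$. The vectors $u$, $ux$, $ux^2$ lie in different eigenspaces of $a$, and $x$ fixes their sum.
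\end{proof}

\section{On modules in characteristic $7$ and $13$}

The following standard construction is the basis of our inductions. It is useful here because it does not enlarge fields of values.

\begin{definition}
Let $L$ act on $U$, and let $Y\leq L$ with $\cent UY\neq0$. The \emph{section at $Y$} is the space $\cent UY$, together with the group induced on it by $\norm LY$.
\end{definition}

\begin{rem}\label{sections}
Let $Y\leq N\unlhd L$ and $W=\cent UY\neq0$. We use the following facts without further reference.
\begin{enumerate}
\item We have $\chi_W(h)=|Y|^{-1}\sum_{y\in Y}\chi_U(yh)$ for $h\in\norm LY$.
\item If $N_w=Y$, then every element with eigenvector $w$ normalizes $Y$. If $Y$ is a maximal stabilizer of $N$, this applies to all non-zero $w\in W$. In that case the section inherits the $k$-eigenvalue property, and $\norm NY/Y$ is semiregular on $W$.
\item If $N$ is elementary abelian and $\cent UN=0$, then the maximal stabilizers of $N$ have prime index. The space $U$ is the direct sum of their sections, and $L$ permutes the summands.
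\item Let $N$ be extraspecial with semiregular center. The maximal stabilizers of $N$ are the subgroups that are maximal subject to meeting $\zent N$ trivially. If $Y\cap\zent N=1$, then $\dim W=\dim U/|Y|$, and $N_1=\norm NY/Y$ has prime order or is extraspecial of the same type as $N$. A vector $w\in W$ with trivial stabilizer in $N_1$ satisfies $N_w=Y$.
\end{enumerate}
Also, if $\alpha\in\{\omega,i\}$ does not lie in the field generated by the values of $\chi_U$ on $\langle h\rangle$, then $\alpha$ and $\alpha^{-1}$ are eigenvalues of $h$ with the same multiplicity. So the $\alpha$-eigenspace has at most $|U|^{1/2}$ vectors, and at least $|U|^{1/2}+1$ such spaces are needed to cover $U$.
\end{rem}

\begin{lemma}\label{size}
Let $R$ be a solvable linear group of degree $n$ whose character has values in a quadratic field. Let $C$ be a semiregular cyclic normal subgroup of order $m$, and put $d=|R:\cent RC|$.
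\begin{enumerate}
\item If $C$ is self-centralizing in $\fit R$, then $\phi(m)\leq2n$ and $|R|\leq mn$.
\item If $\fit R=C\times Q_8$ is semiregular, then $n$ is even, $\phi(m)\leq n$ and $|R|\leq48md\leq24mn$.
\end{enumerate}
If $\fit R$ is semiregular, then one of the two cases holds for a suitable $C$.
\end{lemma}

\begin{proof}
The linear constituents of the character of $C$ are faithful. They are permuted freely by $R/\cent RC$, and there are at least $\phi(m)/2$ distinct ones. In case (2) they have even multiplicities. Since the Fitting subgroup of $\cent RC$ contains its own centralizer, we have $\cent RC=C$ in case (1), while $\cent RC/\fit R$ embeds in ${\rm Out}(Q_8)\cong S_3$ in case (2). This gives the bounds. The last claim holds because a semiregular group of prime-power order is cyclic or generalized quaternion.
\end{proof}

\begin{lemma}\label{frobenius}
Let $L\leq\GL(U)$ be solvable and semiregular, where $U\neq0$ is a space over $\F_7$ or $\F_{13}$ with the $3$-eigenvalue property. If $L$ does not contain the scalar $\omega$, then $U=\F_7^2$ and $L$ contains $\SL_2(3)$.
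\end{lemma}

\begin{proof}
An element $t$ with eigenvalue $\omega$ has order $3$. In a Frobenius complement, the Sylow subgroups of odd order and the subgroups whose order is a product of two primes are cyclic. Hence $t$ centralizes the odd part $C$ of $\fit L$. If $3$ divides $|C|$, then $L$ has only two elements of order $3$. Otherwise $t$ acts non-trivially on $\oh2L\cong Q_8$, and all elements of order $3$ lie in $\fit L\langle t\rangle\cong C\times\SL_2(3)$, which has eight of them. So $U$ is a union of at most eight proper subspaces meeting pairwise trivially. This forces $U=\F_7^2$, and all eight are needed.
\end{proof}

\begin{proposition}\label{thirteen}
Let a solvable $\{2,3,5,7\}$-group $L$ act on a non-zero $\F_{13}$-space $U$.
\begin{enumerate}
\item If $U$ has the $3$-eigenvalue property, then $\omega\in\Q(\chi_U)$.
\item If $\chi_U$ has values in a quadratic field, then $U$ has an irrational vector.
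\end{enumerate}
\end{proposition}

\begin{proof}
Passing to the section at a maximal stabilizer of $L$, we may assume that $L$ is semiregular. Now (1) follows from Lemma~\ref{frobenius}. For (2), suppose that all vectors are rational. Then $\omega\in L$ and $\Q(\chi_U)=\Q_3$. So $n=\dim U$ is even, and $L$ has at least $13^{n/2}+1$ elements of order $4$.

If $n=2$, these elements generate a subgroup of $\SL_2(\C)$ with rational traces. Such a group embeds in $\SL_2(3)$ or $C_3\rtimes C_4$, so it has at most six elements of order $4$. Hence $n\geq4$, and we apply Lemma~\ref{size}. In case (1) we have $m\leq5\phi(m)$, so $|L|\leq10n^2<13^{n/2}$. In case (2) we have $m\leq\frac52\phi(m)$, so $|L|\leq60n^2$, which is less than $13^{n/2}$ for $n\geq6$. If $n=4$ in case (2), then $C=\langle\omega\rangle$ and $|L|\leq144<13^2$. Each case gives a contradiction.
\end{proof}

\begin{corollary}\label{maxstab}
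Let $V\rtimes H$ be solvable and quadratic rational, where $V$ is an irreducible $\F_{13}H$-module and $13\nmid|H|$. Then every maximal stabilizer of $H$ is the stabilizer of an irrational vector, and is a rational group.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{thirteen}(2) to the section at this stabilizer, and use Lemma~\ref{stab}.
\end{proof}

We turn to characteristic $7$, where we first dispose of normal $13$-subgroups.

\begin{lemma}\label{regular}
Let $L\leq\GL(U)$ be a solvable $\{2,3,5,13\}$-group, where $U\neq0$ is an $\F_7$-space and $\cent U{\oh{13}L}=0$. Then there is $u\in U$ such that any $3$-element $t\in L$ with $ut=\omega u$ is the scalar $\omega$.
\end{lemma}

\begin{proof}
Replacing $L$ by $L\langle\omega\rangle$, it is enough to find a vector whose stabilizer is a $3'$-group. Such vectors can be added over the summands of $U$, so we may assume that $U$ is irreducible. Write $U$ as the direct sum of the conjugates of a subspace $W$, chosen minimal such that $K=L^W$ has a normal subgroup of order $13$. This is possible by Clifford's theorem. By Theorem~\ref{known}(5), it suffices to find five $K$-orbits on $W$ with $3'$-stabilizers, and to use them as colors on the summands.

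Let $Z$ be a maximal abelian normal subgroup of $K$ containing the subgroup of order $13$. By minimality $W$ is homogeneous for $Z$, so $Z$ spans a field of order $7^f$, where $12\mid f$. Let $n$ be the dimension of $W$ over this field, and let $A=\cent KZ$, so that $|K:A|\leq f$. The $\{2,3,5,13\}$-part of $7^{12}-1$ is $93600$, whence $|Z|\leq93600\cdot f/12=7800f$.

The group $\fit A$ is a central product of $Z$ and extraspecial groups, with $|\fit A:Z|\leq n^2$, and $A/\fit A$ acts faithfully and completely reducibly on $\fit A/Z$ (see \cite[\S1]{MW}). The P\'alfy--Wolf bound \cite[Theorem~3.5]{MW} gives $|A:\fit A|\leq(n^2)^{9/4}$. Hence $|A:Z|\leq n^7$ and $|K|\leq7800f^2n^7$.

A non-scalar element of $\fit A$ is conjugate to a proper scalar multiple of itself, so its fixed space has dimension at most $n/2$. Every element of $A\setminus Z$ has a non-trivial commutator with an element of $\fit A$, so its fixed space has dimension at most $3n/4$. There are at most $3n^7$ elements of order $3$ in $A$. An element of order $3$ outside $A$ fixes $|W|^{1/3}$ vectors. Thus the proportion of vectors fixed by some element of order $3$ is at most
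$$3n^7\,7^{-3n}+7800f^2n^7\,7^{-2fn/3}<0.01+0.2.$$
Since $|W|>10|K|$, the other vectors form more than five orbits.
\end{proof}

For the rest of this section, a pair $(L,U)$ is \emph{admissible} if $U\neq0$ is an $\F_7$-space, $L\leq\GL(U)$ is a solvable $\{2,3,5,13\}$-group with the $3$-eigenvalue property, and $\omega$ is not in the field generated by the values of $\chi_U$ on $13'$-elements. The last condition passes to the section at any $13'$-subgroup.

\begin{proposition}\label{seven}
Let $(L,U)$ be admissible. Suppose that $\oh{13}L=1$ and that all elementary abelian normal subgroups of $L$ are semiregular. Then $\dim U=2$, and either $L\cong\SL_2(3)$ or $L/\{\pm1\}\cong S_4$.
\end{proposition}

\begin{proof}
\emph{Step 1. No admissible pair has a semiregular cyclic normal subgroup $C$ of order $3$, $4$ or $5$.}

Take a counterexample $(L,U)$ with $|L|$ minimal. The $3$-elements centralize $C$, so $C$ is central. Suppose that $U_1=[U,\oh{13}L]\neq0$, and choose $u\in U_1$ as in Lemma~\ref{regular}. Considering $u_0+u$, we see that each $u_0\in\cent U{\oh{13}L}$ is multiplied by $\omega$ by an element acting as $\omega$ on $U_1$. So the elements that act on $U_1$ as members of $C\langle\omega\rangle$ form a smaller counterexample. Hence $\oh{13}L=1$.

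Passing to the section at a maximal stabilizer of $\fit L$, minimality shows that $\fit L$ is semiregular. Then $\aut{\fit L}$ is a $13'$-group, and so is $L$. By the same argument $L$ itself is semiregular. By Lemma~\ref{frobenius} it is absolutely irreducible, so $C$ consists of scalars. Thus $C=\langle\omega\rangle$, contradicting admissibility.

\smallskip
\emph{Step 2. The group $E=\fit L$ is an extraspecial $2$-group of minus type, and it is absolutely irreducible on $U$.}

By Step~1 and Theorem~\ref{known}(7), $E$ is an extraspecial $2$-group. Choose $Y\leq E$ meeting $\zent E$ trivially such that $E_1=\norm EY/Y$ has order $8$, and let $(L_1,U_1)$ be the section at $Y$. Then $U_1=\Theta\otimes X$, where $\Theta$ is the faithful irreducible $E_1$-module of dimension $2$, and the elements of $L_1$ have the form $t\otimes b$.

Suppose that $\dim X\geq2$. The factors $b$ form a solvable $7'$-group $B\leq\GL(X)$ containing the scalars. By Theorem~\ref{known}(4), there is a plane $\Pi\leq X$ whose pointwise stabilizer in $B$ is trivial. A tensor of rank $2$ in $\Theta\otimes\Pi$ has trivial stabilizer in $E_1$, so it is multiplied by $\omega$ by a $3$-element $t\otimes b\in L_1$. Then $b$ stabilizes $\Pi$. Viewed as an isomorphism $\Theta^*\to\Pi$, the tensor conjugates the projective image of $t$ to that of $b$. These images are non-trivial, since otherwise $t\otimes b$ would be the scalar $\omega$. Now, a $7'$-subgroup of $\PGL_2(7)$ has at most four subgroups of order $3$, and each has a normalizer of order $12$ in $\PGL_2(7)$. This accounts for at most $4\cdot4\cdot12=192$ of the $336$ projective isomorphisms, a contradiction.

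So $\dim X=1$. If $E_1$ were dihedral, all $3$-elements of $L_1$ would be scalars. This is impossible, since $E_1$ has a regular orbit on $U_1$. Hence $E_1\cong Q_8$.

\smallskip
\emph{Step 3. Conclusion.}

If $|E|>8$, there is a section $(L_2,U_2)$ of dimension $4$ in which $E$ induces $E_2\cong2^{1+4}_-$. The group $L_2/E_2$ is a solvable subgroup of ${\rm Out}(E_2)\cong S_5$. It has at most eight elements of order $3$, each with a centralizer of index $4$ in $E_2/\zent{E_2}$. So $L_2$ has at most $32$ non-trivial $3$-elements. Every vector is an $\omega$-eigenvector of one of them, or is fixed by one of the ten non-central involutions of $E_2$. These subspaces have dimension at most $2$, and $42\cdot48<7^4-1$, a contradiction. Thus $E\cong Q_8$ and $\dim U=2$. As $3$ divides $|L|$, the result follows.
\end{proof}

For groups of order coprime to $13$, part (1) of the next corollary is essentially the exclusion of the prime $7$ in \cite{Gow}.

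\begin{corollary}\label{gow}
Let a solvable $\{2,3,5,13\}$-group $L$ act with the $3$-eigenvalue property on a non-zero $\F_7$-space $U$.
\begin{enumerate}
\item Some $13'$-element of $L$ is not rational in $L$.
\item If $13\nmid|L|$ and $\cent Ua=0$ for an element $a$ of order $5$, then $\omega\in\Q(\chi_U)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We may assume that $U$ is faithful and irreducible. We prove by induction on $\dim U$ that some faithful irreducible character of $L$ is irrational on a $13'$-element. If not, then $(L,U)$ is admissible, and $\oh{13}L=1$ by Lemma~\ref{regular}. The groups in the conclusion of Proposition~\ref{seven} have faithful irrational characters of degree $2$. So $L$ has an elementary abelian normal $13'$-subgroup $A$ with a maximal stabilizer $Y\neq1$.

The section $W$ at $Y$ is irreducible and has smaller dimension. By induction, $L^W$ has a faithful irreducible character $\psi$ that is irrational on a $13'$-element $h\in\norm LY$. The constituents of $\psi_A$ have kernel $Y$, so $\psi^L$ is irreducible. It is also faithful, and $\psi(h)$ is the average of $\psi^L$ over $Yh$. This coset consists of $13'$-elements, a contradiction.

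(2) Take a faithful counterexample of least dimension; it is admissible. By Proposition~\ref{seven}, some elementary abelian normal subgroup has a maximal stabilizer $Y\neq1$. The sum of the distinct conjugates of $W=\cent UY$ is direct. So $a$ stabilizes $W$, as otherwise it would fix a non-zero vector. The section at $Y$ is then a smaller counterexample.
\end{proof}

\section{On modules in characteristic $5$}

Modules over $\F_5$ with the $4$-eigenvalue property and rational character are analyzed in \cite{He}. The two results below have different hypotheses, and we prove them directly.

In the first one we work over $\F_{25}$, and we call a semilinear map \emph{antilinear} if it is not linear. A \emph{point} is a subspace of dimension $1$, and a bar denotes the action on points. An antilinear map of $\F_{25}^n$ multiplies at most $5^n$ vectors by $2$. It fixes at most $6$ points if $n=2$, and at most $31$ points if $n=3$ and it acts on points as an involution.

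\begin{proposition}\label{semilinear}
Let $L$ be a $\{2,3\}$-group of semilinear transformations of $U=\F_{25}^n$, where $n\geq1$. Let $R$ be its linear part, and let $\nu$ be the Brauer character of $R$ on $U$, of degree $n$. Assume the following.
\begin{enumerate}[\rm(i)]
\item Every vector is multiplied by $2$ by some element of $L$.
\item $\nu$ has values in a quadratic field $F\neq\Q(i)$.
\item $\nu(y)\in\Q$ whenever $y\in R$ fixes a non-zero vector.
\end{enumerate}
Then either $n=1$ and $L\cong C_3\rtimes C_4$, or $n=2$ and $\overline R=R/\{\pm1\}\cong S_4$. In both cases $\nu$ is not rational.
\end{proposition}

\begin{proof}
The group $Z$ of scalars in $R$ has order dividing $6$. Conditions (ii) and (iii) pass to the section at any subgroup of $R$.

\smallskip
\emph{Step 1. The case $n=1$.}

Let a semilinear group on $\F_{25}$ satisfy (i), and suppose that its linear part does not contain $2$. Then it needs at least $24/4=6$ antilinear elements. So the linear part has order $6$, every antilinear element has square $-1$, and the group is $C_3\rtimes C_4$.

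\smallskip
\emph{Step 2. The case $n=2$.} Here we use (i) only on the \emph{regular} points, that is, those with trivial stabilizer in $\overline R$.

Let $y\in R$ have complex eigenvalues $\alpha,\beta$, and let $r$ be the order of $\alpha/\beta$, which divides $24$. Both $\alpha+\beta$ and $\alpha\beta$ lie in $F$. If $r\geq8$, then $F$ contains the real irrational number $\alpha/\beta+\beta/\alpha$, so $F$ is real and $\beta=\overline\alpha$. Then $\alpha$ has order $2r$ and $\alpha+\beta$ has degree at least $4$, which is false. Hence $r\leq6$. If $r=4$, then $|\nu(y)|^2=2$, so $\nu(y)\notin\Q_3$. In particular, if $\overline R\cong S_4$, then $\nu$ is irrational, $F\neq\Q_3$ and $Z=\{\pm1\}$.

Otherwise, $\overline R$ is cyclic, dihedral of order at most $12$, or $A_4$. Then at most $14$ of the $26$ points are not regular. Step~1, applied to a regular point, gives $|Z|=6$, so $F=\Q_3$. If some $y$ had $r=3$, then $\alpha\in\Q_3$, and $R$ would contain an element with eigenvalues $1$ and $\omega$, against (iii). So $\overline R$ is an elementary abelian group of order dividing $4$.

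Every regular point is fixed by an antilinear element of $\overline L$. If $|\overline R|\leq2$, at most $12$ of the at least $24$ regular points are covered in this way. So $|\overline R|=4$ and there are $20$ regular points. Each of the four antilinear elements must fix one of them, and is therefore an involution. Hence $\overline L$ is abelian and preserves each of the three pairs of non-regular points. These six points are then fixed by two antilinear elements each. This gives $20+12\leq4\cdot6$, a contradiction.

\smallskip
Call a non-zero vector \emph{of type} (a) if no linear element multiplies it by $2$, and \emph{of type} (b) if no antilinear element does. When $n=1$, all non-zero vectors have type (a). When $n=2$, both types occur. Indeed, a point fixed by an element of order $3$ has a stabilizer of order $6$ in $R$, so its vectors have type (a). A point fixed by a transposition of $S_4$ is stabilized by at most four antilinear elements, so it contains a vector of type (b).

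From now on, $(L,U)$ is a counterexample with $n$ minimal, so $n\geq3$.

\smallskip
\emph{Step 3. Neither case of Lemma~$\ref{size}$ holds for $R$.}

By (i) and (ii), $2|R|\geq5^n+1$. Case (1) of the lemma would give $|R|\leq6n^2$. Case (2) would give $|R|\leq288$ for $n=4$, and $|R|\leq36n^2$ for $n\geq6$. All these bounds are too small.

\smallskip
\emph{Step 4. Every elementary abelian subgroup $A\neq1$ of $R$ that is normal in $L$ is semiregular.}

Suppose first that $W=\cent UA\neq0$. By minimality the section $W$ contains a vector $w$ of type (a). Put $D=R_w$ and $U_1=[U,A]$. By (iii), the characters of $D$ on $U$ and on $W$ are rational, so the one on $U_1$ is rational too. The elements multiplying $w$ by $2$ form a coset $Dk$ of antilinear elements normalizing $D$. Considering $w+u$, we see that each $u\in U_1$ is multiplied by $2$ by a member of $Dk$.

Let $X$ be a maximal stabilizer for the action of $D$ on $U_1$, and let $e$ be the dimension of $U_2=\cent{U_1}X$. The group $B=\norm DX/X$ is semiregular on $U_2$ with rational character. Its representation can be realized over $\F_5$, so $|B|<5^e$. The elements of $Dk$ normalizing $X$ induce at most $|B|$ maps on $U_2$, whereas at least $5^e+1$ are needed. Hence $\cent UA=0$.

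If $A$ is not semiregular, then $U=W_1\oplus\dots\oplus W_m$, where $m\geq2$ and the $W_j$ are the sections at the maximal stabilizers of $A$. They have dimension $1$ or $2$. If $w,w'$ are non-zero vectors in different summands, then an element multiplying $w+w'$ by $2$ either multiplies both by $2$ or maps $w$ to $2w'$. So $w$ and $w'$ cannot have types (a) and (b) respectively. It follows that all summands have dimension $1$, and $L^{W_j}\cong C_3\rtimes C_4$.

The group $L^{W_2}$ has two orbits of length $12$. So for at least $24\cdot12$ pairs of non-zero vectors $w\in W_1$, $w'\in W_2$, some antilinear element multiplies both by $2$. One antilinear map accounts for at most $16$ pairs. Hence $R_{W_1}\cap R_{W_2}$ induces on $W_1\oplus W_2$ a subgroup of $C_6\times C_6$ of order at least $18$. In particular, some $y\in R$ is trivial on $W_1$ and acts as $\omega$ on $W_2$.

Now let $D=\cent R{W_1}$, and let $\alpha_j$ be the linear character of $D_{W_j}$ on $W_j$. By (iii), $\nu_D$ is real, so $\overline{\alpha_2}$ is a constituent of the restriction of $\nu$ to $D_{W_2}$. By Frobenius reciprocity, there is $j$ such that $\alpha_j=\overline{\alpha_2}$ on $D_{W_2}\cap D_{W_j}$. The element $y$ shows that $j\neq1,2$, say $j=3$. Consequently, the linear elements stabilizing each of $W_1,W_2,W_3$ induce at most $36$ maps on their sum.

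Each of the $24^3$ vectors of this sum with three non-zero components is multiplied by $2$ by a $2$-element. That element stabilizes one of the three summands, so it is antilinear. It accounts for at most $4^3$ such vectors if it stabilizes all three, and for at most $24\cdot4$ if it induces one of the three transpositions. But $36(64+3\cdot96)=12672<24^3$, a contradiction.

\smallskip
\emph{Step 5. The group $\oh3R$ is cyclic.}

Otherwise $E=\Omega_1(\oh3R)$ is extraspecial. The section at a maximal stabilizer $Y$ of $E$ has a normal subgroup of order $3$, so it has dimension $1$. The section $(L_1,U_1)$ at a subgroup of index $3$ in $Y$ has dimension $3$, and $E$ induces on it an absolutely irreducible group $E_1$ of order $27$.

A Sylow $3$-subgroup of $\GL_3(25)$ has order $81$ and contains an element with eigenvalues $1,1,\omega$. By (iii), $E_1$ is therefore a Sylow $3$-subgroup of $L_1$. Thus $\overline{L_1}$ embeds in the subgroup $C_3^2\rtimes SD_{16}$ of $\aut{E_1}$, the antilinear elements being those that invert $\zent{E_1}$. So $\overline{L_1}$ has at most $9$ linear involutions, each fixing at most $27$ points, and at most $12$ antilinear ones. By (i), every point is fixed by an involution, except possibly the $12$ points whose vectors have a non-trivial stabilizer in $E_1$. However, there are $651$ points, and $9\cdot27+12\cdot31+12=627$.

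\smallskip
\emph{Step 6. Conclusion.}

Let $E=\oh2R$. Suppose that $E$ contains a cyclic subgroup $\langle c\rangle$ of order $4$ that is normal in $L$. The linear groups found in Steps~1 and~2 have no such subgroup, so $\cent Ec$ is semiregular by minimality. It is then cyclic, and $\cent Ec\times\oh3R$ is self-centralizing in $\fit R$, against Step~3. By Theorem~\ref{known}(7) and Step~3 again, $E$ is extraspecial and not semiregular.

Let $Y$ be a maximal stabilizer of $E$. Let $(L_1,U_1)$ be the section at a subgroup of index $2$ in $Y$, with linear part $R_1$. Its dimension is $2$ or $4$, and $E$ induces on it a group $E_1$ isomorphic to $D_8$ or $2^{1+4}_-$. In dimension $2$, Step~2 would give $\overline{R_1}\cong S_4$, which is impossible as $R_1$ normalizes $E_1\cong D_8$. So $\dim U_1=4$ and $\dim\cent UY=2$. By Step~2, $F\neq\Q_3$, so the scalars in $R_1$ are $\pm1$.

If $u\in U_1$ has trivial stabilizer in $E_1$, then Step~1 applies to the point spanned by $u$. So $u$ is a $2$-eigenvector of a $2$-element of $R_1$, or an $\omega$-eigenvector of a $3$-element. Any other vector is fixed by a non-central involution of $E_1$. All these subspaces have dimension at most $2$. Hence $R_1$ has at least $25^2+1=626$ elements of prime-power order.

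If $E_1\cong2^{1+4}_-$, then $R_1/E_1$ is a $\{2,3\}$-subgroup of $S_5$. So $R_1$ has at most $32\cdot16$ elements of $2$-power order and, as in Proposition~\ref{seven}, at most $32$ non-trivial $3$-elements. If $E_1\cong D_8$, the tensor decomposition of $U_1$ embeds $\overline{R_1}$ in $D_8\times B$, where $B$ is a $\{2,3\}$-subgroup of $\PGL_2(25)$. Such a group $B$ lies in $S_4$ or in a dihedral group of order $48$. So $R_1$ has at most $2\cdot8\cdot32$ elements of $2$-power order and at most $8$ non-trivial $3$-elements. In both cases the total is at most $544$, the final contradiction.
\end{proof}

\begin{proposition}\label{quaternion}
Let $U$ be an $\F_5$-space and $L=O\rtimes T\leq\GL(U)$, where $O$ is a $\{3,7\}$-group, $T$ embeds in $Q_8$ and $-1\in T$. Suppose that $U$ has the $4$-eigenvalue property and that $\chi_U$ has values in a quadratic field other than $\Q(i)$. Then $\dim U\leq4$.
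\end{proposition}

\begin{proof}
The stabilizers of $L$ have odd order. Every vector is multiplied by $2$ by an element of order $4$, and such an element has two eigenspaces of equal dimension. Take a counterexample of least dimension $n$, so that $n$ is even and $n\geq6$. We need two observations.
\begin{enumerate}[(a)]
\item If $ws=2w$ and $w's=-2w'$ for non-zero vectors $w,w'$ and some $s\in L$, then no $k\in L$ multiplies both vectors by $2$. Otherwise $ks^{-1}$ would fix $w$ and have even order.
\item A subgroup $O_1\rtimes\langle s\rangle$ of $\GL_6(5)$, where $O_1$ is a $3$-group and $s^2=-1$, has at most $54$ elements of order $4$. Indeed $|O_1|\leq81$, and $O_1$ is non-abelian in case of equality, so $|O_1:\cent{O_1}s|\leq27$. If their $2$-eigenspaces have dimension $3$, they contain at most $54\cdot124=6696$ non-zero vectors.
\end{enumerate}
By (a), $U$ is irreducible.

Suppose that $\fit O$ is cyclic, of order $m$. It is semiregular, so $m\leq\frac74\phi(m)\leq\frac72n$. Since $[O,T]\leq\cent O{\fit O}=\fit O$, an element of order $4$ in $T$ has at most $m$ conjugates under $O$, with equality only if it inverts $\fit O$. If $m>1$, there cannot be six such inverting elements. So $L$ has fewer than $21n$ elements of order $4$. This is impossible, as $21n\leq5^{n/2}+1$.

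Suppose next that $O$ contains a non-cyclic elementary abelian subgroup $A\unlhd L$. Write $U=W_1\oplus\dots\oplus W_m$ as the sum of the sections at its maximal stabilizers. By minimality their common dimension is $2$ or $4$, so $A$ is a $3$-group.

Assume that this dimension is $4$. As $13$ divides $5^4-1$, there are non-zero vectors in $W_1$ and $W_2$ lying in different $L$-orbits. An element $s$ of order $4$ multiplying their sum by $2$ stabilizes both summands. Let $w'\in W_2$ be a $(-2)$-eigenvector of $s$. By (a), each of the $24$ non-zero $2$-eigenvectors of $s$ in $W_1$ lies in the orbit of $w'$. By Sylow's theorem in the stabilizer of a line, these $24$ vectors form one orbit under a subgroup of $\cent Ls$. But $8\nmid|\cent Ls|$.

So $\dim W_j=2$ and $m\geq3$. The group $L^{W_j}$ lies in $\Gamma{\rm L}_1(25)$ and does not contain the scalar $2$, so $L_{W_j}$ has a Sylow $2$-subgroup of order $4$. The same holds for the stabilizer of $W_1\oplus W_2\oplus W_3$, because a $2$-subgroup of it stabilizes a summand. The $24^3$ vectors of this sum with three non-zero components now contradict (b).

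By Theorem~\ref{known}(7), it follows that $O$ contains an extraspecial subgroup $E\unlhd L$ of prime exponent. The section at a maximal stabilizer $Y$ of $E$ has dimension $2$ or $4$, so $E$ is a $3$-group. Let $(L_1,U_1)$ be the section at a subgroup of index $3$ in $Y$. It has dimension $6$ or $12$, and $E$ induces on it a group $E_1$ of order $27$, whose center makes $U_1$ an $\F_{25}$-space. The normal $2$-complement $O_1$ of $L_1$ induces a $3$-group of order at most $27$ on $E_1$, and $\cent{O_1}{E_1}$ embeds in $\GL_2(25)$. So $O_1$ is a $3$-group of order at most $3^5$.

Every vector outside the fixed spaces of the $12$ non-central subgroups of order $3$ of $E_1$ is a $2$-eigenvector for $L_1$. In dimension $12$ this is impossible, because $6\cdot3^5\cdot5^6+12\cdot5^4<5^{12}$. In dimension $6$, an element of order $4$ has eigenspaces of odd dimension over $\F_5$, so it is antilinear. Hence $L_1$ has a Sylow $2$-subgroup of order $4$, and (b) applies. Since $6696+12\cdot24<5^6-1$, we have a contradiction.
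\end{proof}

\section{On the prime divisors larger than $3$}

We can now prove Theorem~A. In both parts we take a counterexample $G$ of minimal order and a minimal normal subgroup $V$. By minimality, $V$ is a Sylow subgroup for one of the two primes in question, so $G=V\rtimes H$ with $V$ an irreducible $H$-module.

\begin{proof}[Proof of Theorem~A$(1)$]
Suppose that $V$ is a $13$-group. By Corollary~\ref{maxstab} and Theorem~\ref{known}(1), a Sylow $7$-subgroup of $H$ is semiregular on $V$. In particular, $H$ is faithful by minimality. Take $a$ and $x$ as in Lemma~\ref{outer}. A maximal stabilizer containing $x$ induces on $\langle a\rangle$ a cyclic group of order divisible by $3$. So it is not rational, contradicting Corollary~\ref{maxstab}.

Hence $V$ is a $7$-group. By Corollary~\ref{maxstab}, a top $13$-factor of $G$ contains an irrational vector, which we lift to a $13$-element $g\in H$. By Proposition~\ref{transfer}, all $13'$-elements of $\cent Gg=\cent Vg\rtimes\cent Hg$ are rational in this group. In particular, $\cent Vg$ has the $3$-eigenvalue property under $\cent Hg$, and Corollary~\ref{gow}(1) forces $\cent Vg=0$. Again $H$ is faithful by minimality, and $\oh{13}H\neq1$ by Lemma~\ref{hallhigman}. Now Lemma~\ref{regular} shows that $H$ contains the scalar $\omega$. This is a central element of order $3$ of $\cent Gg$, so it is not rational there, a contradiction.
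\end{proof}

\begin{proof}[Proof of Theorem~A$(2)$]
A Sylow subgroup of $H$ for the other prime in $\{5,q\}$ is semiregular on $V$, and $H$ is faithful by minimality. By part (1), $G$ is a $\{2,3,5,q\}$-group.

Suppose first that $V$ is a $q$-group. Then $H$ has a Sylow $5$-subgroup $\langle a\rangle$ of order $5$. Put $M=\oh{5'}H$. The normal subgroup $M\langle a\rangle$ contains all $3$-elements of $H$, so it has the $3$-eigenvalue property on $V$. By Proposition~\ref{thirteen}(1) or Corollary~\ref{gow}(2), the values of $\chi_V$ on $M\langle a\rangle$ generate a field containing $\omega$. Hence $\omega\in\Q(\xi^H)$ for an irreducible constituent $\xi$ of this restriction. As $a$ has no eigenvalue $1$, the character $\xi$ is not induced from $M$, so $\xi_M$ is irreducible. This contradicts Lemma~\ref{five}.

So $V$ is a $5$-group. Take $a$, $R$ and $x$ as in Lemma~\ref{outer}, and put $U=\cent Vx$ and $L=\cent Hx$. Then $L$ is a $\{2,3\}$-group. Since $x$ lies outside a normal subgroup of index $3$ of $G$, Proposition~\ref{transfer} shows that $U$ has the $4$-eigenvalue property under $L$, and that the $2$-elements of $L$ are rational in $L$.

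The Gauss sum $\gamma=\sum_j\big(\frac jq\big)a^j$ acts on $V$ with square $-7$ or $13$, a non-square modulo $5$. Every element of $H$ fixes or negates $\gamma$, and $x$ fixes it. Thus $V$ and $U$ are spaces over $\F_5[\gamma]=\F_{25}$, and $L$ acts semilinearly on $U$.

Assume that $q=13$. The cyclic quadratic rational group $H/\cent Ha$ has order $6$, so $H$ is $\F_{25}$-linear. By Lemma~\ref{basic}(4), the irreducible constituents of $\chi_V$ have field of values $\Q(\sqrt{13})$, so they are rational on $L$. Hence the character of $L$ on the $\F_{25}$-space $U$ is rational, contradicting Proposition~\ref{semilinear}.

We are left with $q=7$. Now $V$ is a space over $\F_5[a]=\F_{5^6}$, on which $R$ acts linearly, say with Brauer character $\nu$. We prove two claims.

\smallskip
\emph{Claim 1. The values of $\nu$ lie in a quadratic field other than $\Q(i)$.}

Write $H=\langle a\rangle\rtimes K$. By Lemma~\ref{stab}(2), applied to this product, $R$ is quadratic rational. If $\theta$ is an irreducible constituent of $\nu$, then all the others are Galois conjugates of $K$-conjugates of $\theta$. So $\Q(\nu)\subseteq\Q(\theta)$ has degree at most $2$.

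Suppose that $\Q(\nu)=\Q(i)$. Since $5\equiv1\pmod4$, the Frobenius automorphism fixes $\nu$, so $\chi_V$ restricts to $6\nu$. Therefore $\Q(\theta^K)=\Q(\theta)=\Q(i)$. Let $I$ be the inertia group of $\theta$ in $K$. By Lemma~\ref{basic}(4) and the Clifford correspondence, all extensions of $\theta$ to $I$ have values in $\Q(i)$. But $I/R$ is cyclic of order divisible by $3$, by Lemma~\ref{outer}. Multiplying an extension by a linear character of order $3$, we contradict Remark~\ref{facts}(3).

\smallskip
\emph{Claim 2. Every maximal stabilizer $X$ of $R$ on $V$ is a rational group.}

Let $W=\cent VX$, of dimension $e$ over $\F_{5^6}$. The group $B=\norm RX/X$ is semiregular on $W$. By Claim~1 its representation can be realized over $\F_{25}$, so $|B|<25^e$; moreover $|B|\leq6$ if $e=1$. The elements of $\norm HX$ that centralize or invert $a$ thus induce on $W$ a group $B_1$ of order at most $14|B|\leq5^{3e}$.

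Consider the $2$-eigenspaces of the $2$-elements of $B_1$, and the fixed spaces of the elements of $B_1$ that invert $a$. Each has at most $5^{3e}$ vectors, by Claim~1 for linear elements and by semilinearity for the others. No element of $B_1$ has both eigenvalues $1$ and $2$, because its square lies in the semiregular group $\langle a\rangle\times B$. So there are at most $5^{3e}$ non-zero spaces on our list, and some $w\in W$ lies in none of them. This $w$ is irrational, so $H_w$ is rational and induces on $\langle a\rangle$ a group of order at most $2$. By the choice of $w$ it centralizes $a$, and hence $H_w=X$.

\smallskip
Put $V_0=\cent V{x^3}$. By Galois descent, $V_0\cong\F_{5^6}\otimes_{\F_{25}}U$ as modules for $\cent Rx$. The linear part of $L^U$ is induced by $\cent Rx$, and its character at $y$ is the average of $\nu$ over $y\langle x^3\rangle$. By the two claims, $L^U$ satisfies the hypotheses of Proposition~\ref{semilinear}. As the $2$-elements of $L$ are rational, $L$ has no factor group $C_4$. We conclude that $V_0$ has dimension $2$ over $\F_{5^6}$, and that $\cent Rx$ induces $S_4$ in $\PGL(V_0)$.

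This conclusion holds for every $3$-element outside $R$ with a non-zero fixed vector. Choose a $3$-element $t\in\cent Rx$ acting non-trivially on $V_0$. Then $(xt)^3$ is trivial on $V_0$. So the conclusion applies to $xt$, and $\cent V{(xt)^3}=V_0$ by dimension. Let $\Sigma$ be the subgroup of $\PGL(V_0)$ induced by $R_{V_0}$. It is a $\{2,3\}$-group containing $S_4$, so $\Sigma\cong S_4$ by Dickson's list of subgroups. Thus $\Sigma$ is induced both by $\cent Rx$ and by $\cent R{xt}$. It is therefore centralized by $x$ and by $xt$, hence by $t$. But $t$ induces an element of order $3$ of $\Sigma$, and the proof is complete.
\end{proof}

\section{A proof of the Main Theorem}

We begin with a lemma that is common to the two parts of Theorem~B.

\begin{lemma}\label{normal}
Let $G$ be a solvable quadratic rational group with no element of order $2p$, where $p\in\{5,13\}$. If a Sylow $p$-subgroup $P$ is not cyclic, then $G=P\rtimes H$, where $P$ is elementary abelian and $H$ has a unique involution, which inverts $P$.
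\end{lemma}

\begin{proof}
The order of $G$ is even by Lemma~\ref{basic}(1). By Theorem~\ref{known}(2), a Hall $\{2,p\}$-subgroup containing $P$ is a Frobenius group with kernel $P$. So its complement has a unique involution $z$, which inverts $P$, and $P$ is elementary abelian by Lemma~\ref{basic}(2). It follows that $M=\oh{p'}G$ has odd order, and that $MP/M$ is a self-centralizing normal subgroup of $G/M$. Thus $MP\langle z\rangle$ is normal in $G$ and contains all involutions.

If $m\in M$ commutes with a non-trivial $g\in P$, then by Lemma~\ref{basic}(1) some $2$-element centralizes $m$ and inverts $g$. Its square centralizes $g$, so it is an involution.

Assume that $[M,P]=1$, so that $P\unlhd G$. By the previous paragraph, $z$ fixes every class of $M$. As $|M|$ is odd, $z$ inverts no non-trivial element of $M$, hence it centralizes $M$. So the involutions of $G$ are the elements of $Pz$, and the lemma holds.

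If $[M,P]\neq1$, we pass to a factor group in which $A=[M,P]$ is a minimal normal subgroup. Then $\cent AP=1$ and, by the case just treated, all involutions lie in $APz$. Choose a subgroup $P_0$ of index $p$ in $P$ with $A_0=\cent A{P_0}\neq1$. The group $P\langle z\rangle$ acts on $A_0$ as a dihedral group of order $2p$, each of whose involutions fixes $c=|A_0|^{1/2}$ elements. Since $P_0\neq1$, these $p$ subgroups cover $A_0$, whence $c+1\leq p$. On the other hand, $c>1$ is odd and $c\equiv\pm1\pmod p$, so $c\geq2p-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~B$(1)$]
Suppose that $G$ has no element of order $26$, and let $P\neq1$ be a Sylow $13$-subgroup. If $P=\langle g\rangle$ is cyclic, then $G/\oh{13'}G\cong F_{78}$. By Proposition~\ref{transfer}, the $13'$-elements of the odd-order group $\cent Gg$ are rational in it, hence trivial. If $P$ is not cyclic, write $G=P\rtimes H$ as in Lemma~\ref{normal}. On each irreducible summand of $P$, the maximal stabilizers of $H$ have odd order and are rational by Corollary~\ref{maxstab}. So $H$ is semiregular on $P$. In neither case is there an element of order $39$.
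\end{proof}

\begin{proof}[Proof of Theorem~B$(2)$]
Suppose that $35$ divides $|G|$ and that $G$ has no element of order $10$. We show that it has no element of order $21$. By Theorem~A, $\pi(G)=\{2,3,5,7\}$ and $G$ has an element of order $35$. Let $P$ be a Sylow $5$-subgroup.

\smallskip
\emph{Step 1. $P$ is not cyclic.}

Otherwise $|P|=5$. Put $M=\oh{5'}G$, $C=\cent MP$ and $N=\norm GP$. Then $G=MN$, $\cent GP=C\times P$, and $C$ is a $\{3,7\}$-group of order divisible by $7$. Let $W$ be a chief factor of $N$ of the form $\res{7'}C/C_1$. By Lemma~\ref{basic}(1) and Remark~\ref{facts}(1), some element of $C$ acts on $W$ as the scalar $\omega$. Let $\theta^*\in\irr C$ be a constituent of the character of $C$ on $W$. Every Galois automorphism that maps $\theta^*$ to an $N$-conjugate must fix $\omega$. The Glauberman correspondence commutes with $N$ and with Galois automorphisms. So the $P$-invariant character $\theta\in\irr M$ corresponding to $\theta^*$ satisfies $\omega\in\Q(\theta^G)$. An extension of $\theta$ to $MP$ now contradicts Lemma~\ref{five}.

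\smallskip
Write $G=P\rtimes H$ as in Lemma~\ref{normal}. Let $z$ be the involution of $H$, let $T$ be a Sylow $2$-subgroup of $H$, and put $O=\oh{2'}H$. As $T$ is cyclic or generalized quaternion, $H/O$ is isomorphic to $T$, to $\SL_2(3)$ or to the binary octahedral group $\SL_2(3).C_2$. Let $D=\res{7'}H$, and let $W=D/D_1$ be a top $7$-factor of $H$. It has the $3$-eigenvalue property, and $O^W$ is a $3$-group.

\smallskip
\emph{Step 2. $T\cong Q_8$.}

We may assume that $H/O\not\cong\SL_2(3)$, and we claim that $\cent OT\neq1$. If $H^W$ has a normal Sylow $3$-subgroup, then it contains the scalar $\omega$. Since $H/O$ has no central chief factor of order $3$, this scalar lies in $O^W$, and the claim follows by coprime action.

Otherwise $H/O\cong\SL_2(3).C_2$, and the normal subgroup $\langle s\rangle$ of order $4$ of $T$ acts non-trivially on $W$. As $s^2=z$ is central in $H$, the element $s$ acts as $-1$ on $W_1=[W,s]\neq0$. For $0\neq w\in W_1$, the group $S=H_{\langle w\rangle}$ contains $s$ and a $3$-element $t$ with $wt=\omega w$. If $t\notin O$, then $s$ and $t$ generate $\SL_2(3)$ modulo $O$, so $s\in S'(S\cap O)$. This is absurd, since $S'(S\cap O)$ induces a group of odd order on $\langle w\rangle$. So $t\in O$, and by coprime action we can take $t\in\cent Os$. By Remark~\ref{facts}(1), the $T$-invariant group $\cent Os$ induces the scalar $\omega$ on $W_1$. The claim follows again.

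By Lemma~\ref{twoelements}, the $2$-elements of $H/O$ are rational, so $T$ is $C_2$ or $Q_8$. In the first case all non-zero vectors of $P$ are irrational. Their stabilizers are then rational of odd order, hence trivial, contradicting the existence of an element of order $35$.

\smallskip
\emph{Step 3. The stabilizers of $H$ on $P$ and the elements of order $21$ of $H$ lie in $O$.}

This is clear unless $H/O\cong\SL_2(3)$. In that case, let $x\in H\setminus O$ be a $3$-element. Then $\langle z\rangle$ is a Sylow $2$-subgroup of $\cent Gx=\cent Px\rtimes\cent Hx$, and it is central in $\cent Hx$. So no element of order $5$ or $7$ can be rational in $\cent Gx$. By Proposition~\ref{transfer}, $\cent Gx$ has no such elements, and the assertion follows.

\smallskip
Fix an irreducible summand $V$ of $P$.

\smallskip
\emph{Step 4. $D$ acts trivially on $V$.}

Suppose that $7$ divides the order of $K=H^V$. We first check that the values of $\chi_V$ on $OT$ lie in a quadratic field other than $\Q(i)$. By Lemma~\ref{stab}(1) we may assume that $\Q(\chi_V)=\Q(i)$, so $\chi_V$ is irreducible and rational on $O$. Let $\psi$ be an irreducible constituent of its restriction to $OT$, lying over $\theta\in\irr O$. Then $\theta\neq\overline\theta$. These two characters are conjugate by a $2$-element of $H$, hence by some $k\in T$. Now $\psi$ is induced from $\hat\theta\beta$, where $\hat\theta$ is the canonical extension to $OT_\theta$ and $\beta\in\irr{T_\theta}$. As $k\notin T_\theta$ and $T\cong Q_8$, the element $k$ inverts $T_\theta$. So $\psi$ is real, and $\chi_V$ is rational on $OT$.

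Let $1\neq h\in K$ with $\cent Vh\neq0$; then $h\in O^V$ by Step~3. Every non-zero $v\in\cent Vh$ is rational by Lemma~\ref{stab}(2). By Lemma~\ref{stab}(3), it is multiplied by $2$ by a $2$-element normalizing $\langle h\rangle$. So Proposition~\ref{quaternion} applies to the section of $(OT)^V$ at $\langle h\rangle$, and $\dim\cent Vh\in\{2,4\}$.

By Theorem~A(2), applied to $V\rtimes K$, some stabilizer $K_v$ has order divisible by $7$. It is quadratic rational of odd order. By Lemma~\ref{basic}, it contains a Frobenius group $\langle g\rangle\rtimes\langle t\rangle$ of order $21$. Write $\dim[V,g]=6e$. Then $2e+1\leq\dim\cent Vt\leq4$, so $e=1$ and $\dim V\in\{8,10\}$. However, $O^V$ is a non-abelian normal $\{3,7\}$-subgroup of $K$. By Clifford's theorem $\dim V$ is divisible by $3$ or $7$, a contradiction.

\smallskip
\emph{Step 5. Conclusion.}

For $0\neq v\in V$ we now have $D\leq H_v\leq O$, so $v$ is rational. The group $H_v/D_1$ is quadratic rational of odd order, with normal Sylow $7$-subgroup $W$. By Lemma~\ref{basic}, the $3$-group $H_v/D$ is non-trivial and semiregular on $W$, hence of order $3$. On the other hand, the $3$-group $O^V$ has a regular orbit on $V$. It follows that $H_v=\cent OV$ for all $v\neq0$.

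Thus $(OT)^V$ is semiregular, $O^V$ is cyclic, say of order $3^k$, and $(OT)^V$ has exactly $5^{n/2}+1$ elements of order $4$, where $n=\dim V$. If $T$ does not centralize $O^V$, then $k\geq1$ and this number is $2+4\cdot3^k$. This is impossible, because $5^{n/2}-1$ is divisible by $8$ whenever it is divisible by $3$. So $T$ centralizes $O^V$, there are six elements of order $4$, and $n=2$. Then $T$ is absolutely irreducible on $V$, and $O^V=1$. Hence $O=H_v$ is quadratic rational of odd order. By Lemma~\ref{basic}(3) and Step~3, $G$ has no element of order $21$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The six Frobenius groups used in Table~\ref{graphs} are uniformly semi-rational by the Main Theorem of \cite{PV}. Among them $F_{200}$ is rational, and $F_{21}$, $F_{42}$ and $F_{600}$ are cut. Taking the direct product with a rational group preserves these properties. The groups $C_3$ and $F_{42}\times C_3$ are cut, because their character values lie in $\Q_3$. The graphs of the examples can be read off from the element orders. So (3) implies (2), and the unmarked graphs are realized by cut groups. We have already recalled that (2) implies (1).

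Assume (1). Lemma~\ref{basic}(1) yields the following rules, which also appear in \cite{CDPRV}. If $5\in\pi(G)$ then $2\in\pi(G)$; if $7\in\pi(G)$ then $3\in\pi(G)$; and if $13\in\pi(G)$ then $\e23$ is an edge. Moreover, if $\e ps$ is an edge with $p$ odd, and $r\neq s$ is a prime divisor of $(p-1)/2$, then $\e rs$ is an edge.

By Theorem~\ref{known}(1) and Theorem~A(1), $\pi(G)$ is one of the vertex sets in the table. If it has at most two elements, we are done by Lemma~\ref{basic}(3). Otherwise $\Gamma$ has at least one edge, by Theorem~\ref{known}(2), and we consider the five possible vertex sets.

If $\pi(G)=\{2,3,5\}$, then $\e35$ forces $\e23$. This leaves the five graphs in the table.

If $\pi(G)=\{2,3,7\}$, then $\e27$ forces $\e23$, so we only have to exclude that $\e37$ is the only edge. A Hall $\{3,7\}$-subgroup is not nilpotent, by Lemma~\ref{basic}(1). If $2$ were isolated and $\e37$ were an edge, Theorem~\ref{known}(2) would make this subgroup a Frobenius complement of $G$. It would then be isomorphic to a factor group of $G$, contradicting Lemma~\ref{basic}(3).

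If $\pi(G)=\{2,3,13\}$, then $\e23$ is an edge, and $\e3{13}$ forces $\e2{13}$ by Theorem~B(1).

If $\pi(G)=\{2,3,5,7\}$, then $\e57$ is an edge by Theorem~A(2). Hence so are $\e27$, $\e35$ and $\e23$. By Theorem~B(2), $\e37$ forces $\e25$.

If $\pi(G)=\{2,3,5,13\}$, then $\e23$ and $\e5{13}$ are edges, and the latter forces $\e25$, $\e35$ and $\e2{13}$.

This proves (3). Finally, a solvable cut group has order coprime to $13$ by \cite{Bac}, and if its graph has three vertices then it contains the edge $\e23$ by \cite[Corollary~B]{BKMdR}. So none of the six marked graphs comes from a solvable cut group.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bac} A. B\"achle, \emph{Integral group rings of solvable groups with trivial central units}, Forum Math. 30 (2018), 845--855.

\bibitem{BKMdR} A. B\"achle, A. Kiefer, S. Maheshwary, \'A. del R\'io, \emph{Gruenberg-Kegel graphs: cut groups, rational groups and the Prime Graph Question}, Forum Math. 35 (2023), 409--429.

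\bibitem{CD} D. Chillag, S. Dolfi, \emph{Semi-rational solvable groups}, J. Group Theory 13 (2010), 535--548.

\bibitem{CDPRV} I. Crispi, S.C. Deb\'on, E. Pacifici, \'A. del R\'io, M. Vergani, \emph{The Gruenberg-Kegel graph of finite solvable groups that are character-quadratic or semi-rational}, arXiv:2606.29037.

\bibitem{DGR} S.C. Deb\'on, D. Garc\'ia-Lucas, \'A. del R\'io, \emph{The Gruenberg-Kegel graph of finite solvable rational groups}, arXiv:2306.12883.

\bibitem{DGR2} S.C. Deb\'on, D. Garc\'ia-Lucas, \'A. del R\'io, \emph{Gruenberg-Kegel graphs with four edges of finite solvable cut groups}, arXiv:2604.01817.

\bibitem{dRV} \'A. del R\'io, M. Vergani, \emph{Uniformly semi-rational groups}, arXiv:2411.16563.

\bibitem{Do} S. Dolfi, \emph{Large orbits in coprime actions of solvable groups}, Trans. Amer. Math. Soc. 360 (2008), 135--152.

\bibitem{FS} E. Farias e Soares, \emph{Big primes and character values for solvable groups}, J. Algebra 100 (1986), 305--324.

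\bibitem{Gow} R. Gow, \emph{Groups whose characters are rational-valued}, J. Algebra 40 (1976), 280--299.

\bibitem{HH} P. Hall, G. Higman, \emph{On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem}, Proc. London Math. Soc. (3) 6 (1956), 1--42.

\bibitem{He} P. Heged\H us, \emph{Structure of solvable rational groups}, Proc. London Math. Soc. (3) 90 (2005), 439--471.

\bibitem{Is} I.M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem{JM} A. Jindal, S. Maheshwary, \emph{Prime and N-Prime graphs of solvable uniformly semi-rational groups}, arXiv:2607.18880.

\bibitem{MW} O. Manz, T.R. Wolf, \emph{Representations of solvable groups}, Cambridge University Press, Cambridge, 1993.

\bibitem{PV} E. Pacifici, M. Vergani, \emph{On quadratic rational Frobenius groups}, arXiv preprint, August 2024.

\bibitem{Se} \'A. Seress, \emph{The minimal base size of primitive solvable permutation groups}, J. London Math. Soc. (2) 53 (1996), 243--255.

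\bibitem{Te} J.F. Tent, \emph{Quadratic rational solvable groups}, J. Algebra 363 (2012), 73--82.

\bibitem{Vd} E.P. Vdovin, \emph{Regular orbits of solvable linear $p'$-groups}, Sib. \`Elektron. Mat. Izv. 4 (2007), 345--360.

\bibitem{Wi} J.S. Williams, \emph{Prime graph components of finite groups}, J. Algebra 69 (1981), 487--513.

\end{thebibliography}

\end{document}
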